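\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Max}{Max}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[An explicit principal ideal theorem]{An explicit principal ideal theorem
for compact sets of rank one valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a nonempty quasicompact set of rank one valuation rings of a field
$F$, and suppose some nonzero $t$ lies in all of their maximal ideals. Olberding
proved that the intersection $A$ of these rings is a one-dimensional B\'ezout
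domain with quotient field $F$. We give a proof, less than a page long, that
uses only the definitions: for each nonzero $x\in F$, the module $A+xA$ is
generated by $(t+x^{n+1})/(t+x^n)$ for a suitable $n$, and all three conclusions
follow from this formula. The method also answers a question of Olberding, by
showing that a finite intersection of one-dimensional Pr\"ufer domains with
nonzero Jacobson radical and quotient field $F$ has quotient field $F$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$, and write $\Zar(F)$ for the set of valuation rings with
quotient field $F$ and $\M_V$ for the maximal ideal of $V\in\Zar(F)$. The
\emph{Zariski topology} on $\Zar(F)$ is generated by the sets
$\U(y)=\{V: y\in V\}$, $y\in F$. To a nonempty subset $X$ of $\Zar(F)$ we attach
its \emph{holomorphy ring} $A(X)$ and an ideal $J(X)$ of this ring:
\[
A(X)=\bigcap_{V\in X}V,\qquad J(X)=\bigcap_{V\in X}\M_V .
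\]
A domain is \emph{B\'ezout} if its finitely generated ideals are principal. The
purpose of this article is to give a short proof of the following theorem of
Olberding \cite[Main Theorem and Theorem 6.3]{OCpt}.

\medskip

\noindent\textbf{Main Theorem.} \emph{Let $X\subseteq\Zar(F)$ be a nonempty
quasicompact set of rank one valuation rings with $J(X)\neq0$. Then $A(X)$ is a
B\'ezout domain, its quotient field is $F$, and its Krull dimension is one.}

\medskip

The argument in \cite{OCpt}, the only earlier proof I know of, has three stages.
Projective models are used to produce residually transcendental limit points in
the patch topology. These limit points, together with a reduction to
two-dimensional Noetherian subrings, show that the localizations of $A(X)$ are
valuation rings, so that $A(X)$ is a one-dimensional Pr\"ufer domain. A separate
argument then shows that invertible ideals are principal. (For the last step see
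also \cite[Theorem XII.6.1]{LQ}; the methods of the first two are developed
further in \cite{OTop}.) We replace all three stages by one formula.

\medskip

\noindent\textbf{Main Lemma.} \emph{Let $X$ be as in the Main Theorem, let
$A=A(X)$, and let $0\ne t\in J(X)$. For each nonzero $x\in F$ there is an integer
$n\geq1$ such that $t+x^n\neq0$ and}
\[
A+xA=gA,\qquad\text{\emph{where}}\quad g=\frac{t+x^{n+1}}{t+x^{n}}.
\]

\medskip

The idea is that for large $n$ the elements $t$ and $x^n$ have different values
at every point of $X$. No cancellation can then occur in $t+x^n$, whatever the
residue fields may be. The lemma gives the B\'ezout property and the quotient
field at once. It also gives the dimension, because $g$ is congruent to $x$
modulo any prime ideal that contains $t$ and omits $x\in A$.

Expressions of this kind have a long history, and I claim no novelty for their
form. The fractions $x^n/(1+x^n)$ are the standard tool in the approximation
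theorem of Artin and Whaples \cite{AW}, and Gilmer \cite{Gil} and Roquette
\cite{Roq} obtain Pr\"ufer and B\'ezout holomorphy rings from polynomials without
roots in the residue fields. The closest precedent is the theorem of Cahen and
Loper \cite{CL} that rings of integer-valued rational functions over
\emph{singular} Pr\"ufer domains are B\'ezout. There the valuation rings have
principal maximal ideals, and the values of an element $t$ are positive and
bounded by a fixed multiple of the least positive value. See
\cite[Sections 1 and 2]{Liu} for an account, in which the function $t/(x^2+t)$
also appears. As I recall it, the proof in \cite{CL} uses fractions of the same
shape as $g$, though I have not compared the formulas. Under a similar bound,
Anscombe, Dittmann and Fehm \cite[Section 3]{ADF} use the polynomial $T^{e+1}-t$
to prove approximation theorems for compact sets of valuations. In these two
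works a single exponent is supplied by hypothesis. The observation made here is
that the exponent may depend on $x$, and that for rank one valuations, discrete
or not, quasicompactness supplies it.

Sections 2 and 3 contain the whole proof of the Main Theorem and quote no
results. Section 4 is not needed for the proof. In it we recover Olberding's
correspondence between quasicompact sets and one-dimensional Pr\"ufer domains,
answer the question in \cite[Remark 5.12]{OCpt} on intersections of such domains,
and show that the hypothesis $J(X)\neq0$ is automatic when $X$ is Hausdorff.

\section{Topological preliminaries}

\begin{notation}
For a rank one valuation ring $V\in\Zar(F)$, we write
$v\colon F\to\mathbb{R}\cup\{\infty\}$ for a valuation with ring $V$. Recall that
$v(y+z)=\min\{v(y),v(z)\}$ whenever $v(y)\neq v(z)$.
\end{notation}

All that we need from the topology is a uniform version of the archimedean
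property.

\begin{lemma}\label{uniform}
Let $X\subseteq\Zar(F)$ be a quasicompact set of rank one valuation rings, and
let $t,x$ be nonzero elements of $F$. There is $n\geq1$ such that $v(x^n)>v(t)$
for every $V\in X$ with $v(x)>0$.
\end{lemma}

\begin{proof}
For $m\geq0$, the set
\[
X\cap\bigl(\U(1/x)\cup\U(x^m/t)\bigr)
=\{V\in X: v(x)\leq0\ \text{ or }\ m\,v(x)\geq v(t)\}
\]
is open in $X$. These sets increase with $m$, and they cover $X$ because
$\mathbb{R}$ is archimedean. Hence one of them is all of $X$. For that $m$, take
$n=m+1$.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of the Main Lemma]
Choose $n$ as in Lemma~\ref{uniform}. Each $V\in X$ falls under one of two cases:
\begin{align*}
v(x)>0 &\quad\text{and}\quad v(t)<v(x^n)<v(x^{n+1}),\\
v(x)\leq0 &\quad\text{and}\quad v(t)>0\geq v(x^n)\geq v(x^{n+1}).
\end{align*}
In both cases $v(t+x^k)=\min\{v(t),v(x^k)\}$ for $k=n,n+1$. Thus $t+x^n$ and
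$t+x^{n+1}$ are nonzero, and both $t/(t+x^n)$ and $x^n/(t+x^n)$ lie in every
$V\in X$. Therefore
\[
g=\frac{t}{t+x^n}+x\cdot\frac{x^n}{t+x^n}\in A+xA.
\]
Moreover, $v(g)=0$ in the first case and $v(g)=v(x)$ in the second; that is,
$v(g)=\min\{0,v(x)\}$. So $1/g$ and $x/g$ lie in every $V\in X$, and
$A+xA\subseteq gA$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $A=A(X)$. For nonzero $x\in F$, the Main Lemma writes $x$ as the quotient of
the elements $x/g$ and $1/g$ of $A$, so $A$ has quotient field $F$. For nonzero
$a,b\in A$, it shows that $aA+bA=a\bigl(A+(b/a)A\bigr)$ is principal, so by
induction on the number of generators $A$ is B\'ezout.

Since $J(X)$ is a nonzero proper ideal, $A$ is not a field. It remains to show
that each nonzero prime ideal $P$ is maximal. Let $x\in A\setminus P$, and apply
the Main Lemma with a nonzero $t\in PJ(X)\subseteq P\cap J(X)$. Then
$gA=A+xA=A$, so $g$ is a unit of $A$. By the definition of $g$,
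\[
(g-x)\,x^n=t\,(1-g)\in P.
\]
Hence $x$ is congruent modulo $P$ to the unit $g$, and $A/P$ is a field.
\end{proof}

\section{Compact sets and holomorphy rings}

We write $J(A)$ for the Jacobson radical of a ring $A$ and $\Max(A)$ for its
space of maximal ideals. A domain is \emph{Pr\"ufer} if its localizations at
maximal ideals are valuation rings. In \cite{OCpt} the next statement is the
principal step toward the Main Theorem; here it is a consequence.

\begin{corollary}[{Olberding \cite[Theorem 5.6]{OCpt}}]\label{duality}
The nonempty quasicompact sets $X\subseteq\Zar(F)$ of rank one valuation rings
with $J(X)\neq0$ correspond bijectively to the one-dimensional Pr\"ufer domains
$A$ with quotient field $F$ and $J(A)\neq0$, by way of $A=A(X)$ and
$X=\{A_M:M\in\Max(A)\}$. Under this correspondence $J(A)=J(X)$.
\end{corollary}

\begin{proof}
Given $X$, let $A=A(X)$. By the Main Theorem, each element of $F$ has the form
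$a/b$ with $a,b\in A$ and $aA+bA=A$. Let $V\in X$ and $P=\M_V\cap A$. If such a
fraction $a/b$ lies in $V$, then $b\notin P$, since otherwise $a\in P$ as well.
Thus $V=A_P$, and $P$ is maximal because it contains $J(X)\neq0$.

Now let $M\in\Max(A)$, and suppose that the sets $\U(1/a)$, $0\neq a\in M$, cover
$X$. Then finitely many of them do, say for $a_1,\dots,a_r$. A generator of
$(a_1,\dots,a_r)A\subseteq M$ is then a unit in every $V\in X$, hence in $A$,
which is absurd. So $M\subseteq\M_V$ for some $V\in X$, and $V=A_M$. This proves
that $X=\{A_M:M\in\Max(A)\}$. It follows that $A$ is Pr\"ufer and $J(A)=J(X)$.

Conversely, given $A$, the set $X=\{A_M:M\in\Max(A)\}$ consists of rank one
valuation rings of $F$, with $A(X)=A$ and $J(X)=J(A)$. The map $M\mapsto A_M$ is
continuous, since the preimage of $\U(y)$ is $\{M:(A:_Ay)\not\subseteq M\}$. As
$\Max(A)$ is quasicompact, so is $X$.
\end{proof}

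Our remaining applications come from a second use of the denominator $t+x^n$.

\begin{proposition}\label{union}
Let $X_1,\dots,X_r\subseteq\Zar(F)$ be nonempty quasicompact sets of rank one
valuation rings. If $J(X_i)\neq0$ for each $i$, then
$J(X_1\cup\dots\cup X_r)\neq0$.
\end{proposition}

\begin{proof}
By induction we may assume $r=2$. Take nonzero $t\in J(X_1)$ and $x\in J(X_2)$,
and choose $n$ as in Lemma~\ref{uniform} for the quasicompact set
$X=X_1\cup X_2$. Let $V\in X$. If $v(x)>0$, then $v(x^n)>v(t)$. If $v(x)\leq0$,
then $V\in X_1$, so $v(t)>0\geq v(x^n)$. In either case $v(t)\neq v(x^n)$. Hence
$t+x^n\neq0$ and
\[
v\Bigl(\frac{t\,x^n}{t+x^n}\Bigr)=\max\{v(t),v(x^n)\}>0 .
\]
Thus $tx^n/(t+x^n)$ is a nonzero element of $J(X)$.
\end{proof}

Olberding \cite[Remark 5.12]{OCpt} asks whether two one-dimensional Pr\"ufer
domains with nonzero Jacobson radical and quotient field $F$ must intersect in a
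ring with quotient field $F$. The next corollary shows that they must. It also
removes the hypothesis $J(A_i)\cap A\neq0$ from \cite[Corollary 5.11]{OCpt}.

\begin{corollary}\label{intersection}
Suppose each of $A_1,\dots,A_r$ is a one-dimensional Pr\"ufer domain with
quotient field $F$ and nonzero Jacobson radical. Then $A=A_1\cap\dots\cap A_r$ is
a one-dimensional B\'ezout domain with quotient field $F$, and
$J(A)=J(A_1)\cap\dots\cap J(A_r)\neq0$.
\end{corollary}

\begin{proof}
Let $X_i$ correspond to $A_i$ under Corollary~\ref{duality}, and let
$X=X_1\cup\dots\cup X_r$. Then $X$ is quasicompact, $A=A(X)$, and
$J(X)=\bigcap_iJ(A_i)$, which is nonzero by Proposition~\ref{union}. Now apply
the Main Theorem and Corollary~\ref{duality}.
\end{proof}

\begin{remark}
The same remark in \cite{OCpt} recalls a question of Gilmer and Heinzer on the
quotient field of an intersection of two arbitrary one-dimensional local domains.
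Corollary~\ref{intersection} does not settle that question.
\end{remark}

Finally, call a space \emph{compact} if it is quasicompact and Hausdorff. The
following is proved in \cite[Proposition 2.4(3) and Theorem 6.3]{OCpt} under the
additional assumption that $A(X)$ has quotient field $F$.

\begin{corollary}\label{compact}
If $X\subseteq\Zar(F)$ is a nonempty compact set of rank one valuation rings,
then $J(X)\neq0$. Consequently $A(X)$ is a one-dimensional B\'ezout domain with
quotient field $F$.
\end{corollary}

\begin{proof}
If $X$ is a single point, then clearly $J(X)\neq0$. Otherwise $X$ has two
disjoint nonempty basic open subsets, so there are nonzero $y_1,\dots,y_r\in F$
with $X\cap\U(y_1)\cap\dots\cap\U(y_r)=\emptyset$. Thus $X$ is the union of the
sets $X_i=X\setminus\U(y_i)$, which are closed in $X$ and hence quasicompact.
Discard those that are empty. For the others $1/y_i\in J(X_i)$, so $J(X)\neq0$ by
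Proposition~\ref{union}. The Main Theorem gives the second assertion.
\end{proof}

\end{document}
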